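\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\ad}{ad}
\newcommand{\fun}{C^{\infty}}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\itt}{{\tilde\imath}}

\begin{document}

\title[Homotopy and strict Drinfeld doubles]{Homotopy and strict Drinfeld doubles for $QS$-manifolds and Lie bialgebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Th.~Voronov equipped the double $DM=T^*M$ of a graded $QS$-manifold $M$ with a homological field and, using a connection, with an ``almost'' Schouten bracket that violates the Jacobi identity. We complete this bracket to an explicit homotopy Schouten structure. We then construct a strict, smooth, finite-dimensional model for it. Thus, up to quasi-isomorphism, \textit{the double of a graded $QS$-manifold is again a graded $QS$-manifold}. For a Lie bialgebroid the model has weights $-1,0,1,2$. Negative weights cannot be avoided: there is a Lie algebroid whose double has no nonnegatively graded finite-dimensional model, even if any finite number of higher brackets is allowed.
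\end{abstract}

\maketitle

\section*{Introduction}

The classical double of a Lie bialgebra has a bracket and a cobracket. For a Lie bialgebroid $E$, the counterpart of the bracket is Roytenberg's homological field on $T^*\Pi E$ \cite{roy}; see \cite{v:mack} for its equivalence with Mackenzie's double. Voronov \cite{v} extended it to a field $\hat Q_D$ on $DM=T^*M$, for every graded $QS$-manifold $M$. As the counterpart of the cobracket he proposed a $\hat Q_D$-invariant odd bracket $S_D$ depending on a connection. He found that its Jacobi identity can fail, pointed to the choice of connection as one possible cause, and suggested that $DM$ should carry a homotopy Schouten structure.

In this paper we determine in what sense the double is an object of the same kind as $M$. First, $S_D$ is indeed the binary bracket of a homotopy Schouten structure on $DM$ (Theorem~\ref{homotopy}). Second, and this is the main result, the higher brackets can be removed: this structure is $L_\infty$-quasi-isomorphic to a genuine graded $QS$-manifold of dimension $8\dim M$ (Theorem~\ref{strict}). The only hypothesis is the one made in \cite{v}, that there is a connection of weight zero. It always holds for Lie bialgebroids.

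Third, the two results cannot be merged. Of a finite-dimensional model for the double of a Lie bialgebroid one may ask that it
\begin{enumerate}
\item[(i)] have only finitely many nonzero brackets;
\item[(ii)] have no coordinates of negative weight;
\item[(iii)] contain $M$ as a strict subobject.
\end{enumerate}
Theorem~\ref{homotopy} gives (ii) and (iii). Theorem~\ref{strict} gives (i) in its strongest form. In general (i) can be combined with neither (ii) nor (iii) (Corollary~\ref{nogo}). In particular, no choice of connection repairs $S_D$.

Two ideas are used. One is that $DM$ is the conormal bundle of the coisotropic diagonal in $M\times\overline M$. Homotopy brackets attached to coisotropic submanifolds are due to Oh--Park and Cattaneo--Felder \cite{op,cf}, and their independence of choices to Cattaneo--Sch\"atz \cite{cs}. In derived algebraic geometry, the diagonal of a shifted symplectic stack is known to induce a Poisson structure of lower shift \cite{saf}. For a $Q$-manifold without a bracket, higher brackets built from an exponential map are the Kapranov algebras studied in \cite{ssx}. For homotopy bialgebras, their Manin triples, and homotopy bialgebroids, see \cite{kr,v:linf}. Theorem~\ref{homotopy} is an explicit application of these ideas to Voronov's question.

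The other idea is to resolve the diagonal. The closest earlier result is Sch\"atz's theorem \cite{sch} that the BFV complex is a strict model for the homotopy brackets of a coisotropic submanifold of an ordinary Poisson manifold. On a supermanifold some ghosts are even, and that method yields only formal series. We obtain a smooth model from a Hamiltonian flow instead. This was suggested by the AKSZ construction on an interval and its relation with Hamilton--Jacobi actions \cite{aksz,cmw}. To my knowledge, the strict double and the obstructions are new.

Section~\ref{prelim} contains definitions and two lemmas. The homotopy structure is constructed in Section~\ref{sechom} and the strict model in Section~\ref{secstrict}. Section~\ref{secobs} gives the obstructions.

\textbf{Note on conventions.} Manifolds are finite-dimensional real supermanifolds, and $\dim$ is the total number of coordinates. A graded manifold has coordinates $x^a$ of integer weights $w_a$, independent of parity. ``Homogeneous'' refers to the field $\sum w_ax^a\partial_a$. Unlike \cite{v}, we admit arbitrary open subsets and smooth dependence on all coordinates; for Lie bialgebroids this makes no difference (Remark~\ref{poly}). Signs are as in \cite{v}: $\{p_a,x^b\}=\delta_a^b$, $\omega=d(p_adx^a)$, $X_f=\{f,\ \}$, and $i_{X_f}\omega=-df$. Here $d$ is odd, $i_X=(-1)^{\tilde X}X^a\partial/\partial dx^a$, and $L_X=[d,i_X]$. For odd $X$, the operator $L_X$ anticommutes with $d$.

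\section{Homotopy Schouten manifolds and models for the double}\label{prelim}

Fix integers $q,s$; for Lie bialgebroids $q=1$ and $s=-1$. Cotangent bundles carry the total weight of \cite{v}: the momentum conjugate to a coordinate of weight $w$ has weight $q-s-w$.

\begin{de}
A \textit{homotopy Schouten structure}, or \textit{$S_\infty$-structure}, on a graded manifold $M$ is an odd function $H$ of weight $2q-s$, defined near the zero section of $T^*M$, with $H|_M=0$ and $\{H,H\}=0$. Let $H_k$ be its Taylor term of degree $k$ in the momenta. The structure has \textit{order} $\le m$ if $H_k=0$ for $k>m$; we then take $H=H_1+\dots+H_m$. A map $\varphi\colon M\to M'$ is a \textit{strict morphism} if $H'_k(\varphi(x),\zeta)=H_k(x,\varphi^*\zeta)$ for all $k$.
\end{de}

The operations $\{\dots\{H,f_1\},\dots,f_k\}|_M$ are multiderivations and make $\fun(M)$ an $L_\infty$-algebra \cite{v:der}. Structures of order $\le2$ are exactly the graded $QS$-structures $H=Q+S$, with a field $\hat Q$ of weight $q$ and a bracket of weight $s$. The \textit{double} is $DM=T^*M$ (or the domain of $H$), with the field $\hat Q_D=X_H$. Its coordinates are denoted $x^a,y_a$.

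Put
\[
Y=DM\times\overline{DM},\qquad \omega=\omega_1-\omega_2,\qquad H_Y=H(x_1,y_1)-H(x_2,y_2).
\]
The Hamiltonian field of $H_Y$ is $(\hat Q_D,\hat Q_D)$. The diagonal $\Delta\cong DM$ is an invariant Lagrangian submanifold on which $H_Y=0$. Taking $(y_1,-y_2)$ as momenta identifies $Y$ with $T^*B$, where $B=M\times M$, and $\Delta$ with the conormal bundle of the diagonal of $B$. If $H=Q+S$, then $H_Y$ makes $B$ the $QS$-manifold $M\times\overline M$, where $\overline M$ has the same field as $M$ and the opposite bracket.

If $\mathfrak d$ is the double of a Lie bialgebra, then the double of $\mathfrak d$ is $\mathfrak d\oplus\overline{\mathfrak d}$, with $\mathfrak d$ embedded diagonally \cite{rs}. This determines the cobracket of $\mathfrak d$ up to a twist, and we take it as the defining property. At a zero of a homological field, its linearization makes the tangent space a complex. Call a $Q$-map an \textit{infinitesimal quasi-isomorphism} if at every zero of the source it is a quasi-isomorphism of these complexes.

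\begin{de}\label{model}
An $S_\infty$-manifold $(N,H_N)$ is a \textit{model for the double of $M$} if there is a weight-preserving symplectic $Q$-embedding $j$ of a neighborhood of $\Delta\subset Y$ into $T^*N$, such that $j(\Delta)\subset N$ and both $j$ and $\iota=j|_\Delta\colon DM\to N$ are infinitesimal quasi-isomorphisms.
\end{de}

The definition is deliberately weak, which strengthens the obstructions. The models that we construct have stronger properties.

\begin{lm}\label{log}
Let $\Psi$ be a symplectomorphism defined near the zero section of $T^*X$ and fixing it pointwise. On Taylor series in the momenta, $\Psi^*=\exp\ad\rho$ for a unique even series $\rho=\rho_2+\rho_3+\cdots$.
\end{lm}
\begin{proof}
Since $\Psi$ is symplectic, it is the identity also on the normal bundle of the zero section. Hence $\Psi^*-1$ raises the order in the momenta, and $\log\Psi^*$ is a derivation of the product and of the bracket. Its component of degree $k\ge1$ is a symplectic vector field. The corresponding closed $1$-form has degree $k+1$, so it has a unique primitive of that degree.
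\end{proof}

Let $W=\Pi T^*A$, with coordinates $a^i,v_i$, and put $\theta_W=da^iv_i$. Denote the de Rham field on $\Pi TW$ by $\delta$, and the fiber coordinates by $\delta a^i,\delta v_i$. A map $g$ from a $Q$-manifold to $W$ has a unique lift to a $Q$-map $g^\sharp$ into $\Pi TW$, given by $g^{\sharp*}\delta w=\hat Q(g^*w)$.

\begin{lm}\label{lift}
There is an identification $\Pi TW=T^*W$ under which $\delta=X_{S_W}$, where $S_W$ is the Hamiltonian of the canonical Schouten bracket. Under it, $\Lambda=\{v=\delta v=0\}$ is the conormal bundle of $A\subset W$, we have $S_W|_\Lambda=0$, and
\begin{equation}\label{sharp}
g^{\sharp*}\omega_{T^*W}=L_{\hat Q}\,d\,g^*\theta_W .
\end{equation}
\end{lm}
\begin{proof}
The form $i_\delta d\theta_W=(-1)^{\itt}(\delta a^i\,dv_i+\delta v_i\,da^i)$ is globally defined. Equating it with the Liouville form gives $p_{a^i}=(-1)^{\itt}\delta v_i$ and $p_{v_i}=(-1)^{\itt}\delta a^i$. Then $\delta$ is the Hamiltonian field of $S_W=(-1)^{\itt}p_{a^i}p_{v_i}$, and $\omega_{T^*W}=d\,i_\delta d\theta_W=L_\delta d\theta_W$. All the statements follow.
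\end{proof}

\section{The homotopy Schouten structure on the double}\label{sechom}

In this section and the next, $M$ has a linear connection of weight zero, which we may take to be symmetric. Its exponential map and parallel transport preserve weights.

Let $p_a,\bar p^a$ be the momenta conjugate to $x^a,y_a$ on $T^*DM$, and put $u^a=(-1)^{\tilde a}\bar p^a$. Voronov's almost Schouten tensor \cite[\S5]{v} is
\[
S_D=\tfrac12\{Q_D,r\},\qquad r=p_a\bar p^a+\Gamma_{ab}^cy_c\bar p^b\bar p^a ,
\]
where $Q_D$ is the linear Hamiltonian of $\hat Q_D$. The function $r$ does not depend on coordinates.

We use the Mackenzie--Xu symplectomorphism \cite[Appendix]{v}, composed with the lift of $-1\colon TM\to TM$. It identifies $T^*T^*M$ with $T^*TM$ so that $(x,u)$ are coordinates on $TM$ and $(p,-y)$ are their momenta. The map $e(x,u)=(x,\exp_xu)$ is a diffeomorphism from a neighborhood of $M\subset TM$ to a neighborhood of the diagonal of $B$. Composing with its cotangent lift, we get a weight-preserving symplectomorphism
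\[
\Phi\colon T^*DM\longrightarrow T^*B=Y
\]
between neighborhoods of the zero section and of $\Delta$. On the zero section it is the diagonal map. In flat coordinates,
\begin{equation}\label{flat}
\Phi(x,y,p,u)=\bigl((x,y+p),\,(x+u,y)\bigr).
\end{equation}

\begin{thm}\label{homotopy}
For every $S_\infty$-manifold $(M,H)$, the function $\HH=\Phi^*H_Y$ is an $S_\infty$-structure on $DM$ and makes it a model for the double. Moreover:
\begin{enumerate}
\item $\HH_1=Q_D$ and $\HH_2=-S_D$;
\item the zero section $M\to DM$ is a strict morphism;
\item the structures given by two connections are related by a formal canonical transformation $\exp\ad(\rho_2+\rho_3+\cdots)$.
\end{enumerate}
\end{thm}
\begin{proof}
Since $\Phi$ is symplectic, $\{\HH,\HH\}=0$. Since $H_Y$ vanishes on $\Delta$ and its Hamiltonian field restricts to $\hat Q_D$, we have $\HH|_{DM}=0$ and $\HH_1=Q_D$. Definition~\ref{model} holds with $j=\Phi^{-1}$. Statement (3) is Lemma~\ref{log} applied to $\Phi^{-1}\Phi'$.

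The covectors on $TM$ with $y=0$ are those pulled back from $M$. The map $e$ carries the projection $TM\to M$ to the first projection of $B$. Hence $\Phi(x,0,p,u)=((x,p),(\exp_xu,0))$ and $\HH|_{y=0}=H(x,p)$. This is (2).

To find $\HH_2$, let $\varsigma$ interchange the factors of $Y$, and let $\nu$ be fiberwise multiplication by $-1$ on $T^*DM$. Both are antisymplectic. So $\Psi=\Phi^{-1}\varsigma\Phi\nu$ is symplectic and fixes the zero section. Write $\Psi^*=\exp\ad\rho$. From $\varsigma^*H_Y=-H_Y$ we get $\Psi^*\HH=-\nu^*\HH$, whose quadratic part is
\begin{equation}\label{quad}
\HH_2+\{\rho_2,Q_D\}=-\HH_2 .
\end{equation}
The tensor $\rho_2$ is determined by the differential of $\Phi$ along the zero section. Take normal coordinates centered at a point of $M$, which may depend on odd parameters. There the $2$-jet of $e$ is the flat one, so to first order we may use \eqref{flat}. It gives $\Psi^*x=x-u$ and $\Psi^*y=y-p$. On the other hand, to first order in the momenta, $\{r,x^a\}=u^a$ and $\{r,y_a\}=p_a$ over the center. Hence $\rho_2=-r$, and \eqref{quad} gives $\HH_2=-\frac12\{Q_D,r\}$.
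\end{proof}

The sign in (1) is dictated by (2). The structure $-\nu^*\HH$ has unary part $Q_D$ and binary part exactly $S_D$.

\begin{ex}
For a flat connection,
\[
\HH=H(x,y+p)-H(x+u,y).
\]
For a Lie bialgebra, $H$ is cubic and $\HH_3=H(0,p)-H(u,0)=0$, so we recover Drinfeld's double. In the example on $\mathbb R^{1|3}$ in \cite[\S5]{v}, the failure of the Jacobi identity is accounted for by the single higher term $\HH_3=-u^1u^2u^3y$.
\end{ex}

\section{The strict double}\label{secstrict}

Let $A=T^*M\oplus T^*M$, with the total weights, and let $W=\Pi T^*A$. Give $v_i$ the weight $-s-w(a^i)$ and $\delta$ the weight $q$. Then the Schouten bracket of $W$ has weight $s$, and the identification in Lemma~\ref{lift} preserves weights.

\begin{thm}\label{strict}
Let $M$ be a graded $QS$-manifold with a connection of weight zero. There are an open subset $N\subset M\times\overline M\times W$, a homological field $\hat Q_N$ on it, and a $Q$-embedding $\iota\colon DM\to N$ with the following properties.
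\begin{enumerate}
\item With $\hat Q_N$ and the product Schouten bracket, $N$ is a graded $QS$-manifold with the same weights $q,s$ as $M$.
\item The map $\iota^*\colon\fun(N)\to\fun(DM)$ is a homotopy equivalence of complexes.
\item As a symplectic $Q$-manifold, $DN$ is isomorphic to an open subset of $DM\times\overline{DM}\times\Pi TW$, and $N$ is a model for the double of $M$.
\item The map $\iota^*$ is the linear term of an $L_\infty$-quasi-isomorphism from $\fun(N)$ to $\fun(DM)$ with the brackets of Theorem~\ref{homotopy}.
\end{enumerate}
If $M$ is an $S_\infty$-manifold of order $\le m$, where $m\ge2$, then {\rm(2)--(4)} hold for an $S_\infty$-structure of order $\le m$ on $N$.
\end{thm}

We shall construct an invariant Lagrangian submanifold of $T^*(B\times W)$ that contracts onto $\Delta$ and is the graph of a $1$-form. Translating the momenta by this form does not raise the degree of the Hamiltonian, and gives the required structure.

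For $z=(x_1,y_1;x_2,y_2)\in Y$ and $a=(x,\eta_1,\eta_2)\in A$, with $x_1,x_2$ near $x$, put
\[
\ell(z,a)=\bigl(\exp_x^{-1}x_1,\ \tau y_1-\eta_1,\ \tau y_2-\eta_2\bigr)\in T_xM\oplus T^*_xM\oplus T^*_xM\cong T_aA .
\]
Here $\tau$ is parallel transport to $x$ along the short geodesic, and the last isomorphism is given by the connection. The equation $\ell=0$ means that $a=G(z):=(x_1,y_1,\tau y_2)$. At a point $(l,G(l))$ with $l\in\Delta$, normal coordinates give
\begin{equation}\label{dl}
d\ell=(dx_1-dx,\ dy_1-d\eta_1,\ dy_2-d\eta_2).
\end{equation}
Regard $G$ as a map into the zero section $A\subset W$, and define $Q$-maps
\[
j=(\mathrm{id},G^\sharp)\colon Y\to Y\times\Lambda\subset Y\times\Pi TW,\qquad \iota=j|_\Delta .
\]
All constructions below take place near $\iota(\Delta)$. Write $\hat Q=X_{H_Y}+\delta$ for the homological field of $Y\times\Pi TW$, and $d=d_Y+d'$ for the splitting of the differential along the two factors. Define
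\[
\phi=\ell^iv_i,\qquad K=\hat Q\phi=(\hat Q\ell^i)v_i+\delta v_i\,\ell^i .
\]
The function $K$ is even, of weight $q-s$. Its Hamiltonian field $X_K$ along $Y$ therefore has weight zero, and all the maps constructed from it preserve weights. This field vanishes on $Y\times\Lambda$. So its flow $F_t$ exists for $0\le t\le1$ near $\iota(\Delta)$. The flow fixes $Y\times\Lambda$ and does not change the coordinates of $\Pi TW$.

\begin{lm}\label{flow}
The maps $F_t$ commute with $\hat Q$, and
\[
F_1^*\omega-\omega=L_{\hat Q}\,d\sigma,\qquad \sigma=\int_0^1F_t^*(d'\phi)\,dt .
\]
\end{lm}
\begin{proof}
The field $\hat Q$ is a derivation of the Poisson bracket along $Y$, so $[\hat Q,X_K]=X_{\hat QK}=0$. Next, $L_{X_K}\omega=-d\,d_YK=d\,d'K$. Since $L_{\hat Q}$ anticommutes with both $d$ and $d'$, this equals $L_{\hat Q}\,d\,d'\phi$. Apply $F_t^*$ and integrate.
\end{proof}

The average $\bar\ell=\int_0^1F_t^*\ell\,dt$ takes values in $T_aA$. Define
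\[
N=\{\bar\ell^{\,i}=0,\ \hat Q\bar\ell^{\,i}=0\}\subset\Delta\times\Pi TW .
\]
The ideal of these equations is independent of coordinates and is $\hat Q$-invariant.

\begin{lm}\label{contract}
Near $\iota(\Delta)$, $N$ is a $Q$-submanifold with coordinates $(l,v,\delta v)$, where $l\in\Delta$. In them $\iota(\Delta)=\{v=\delta v=0\}$. There are arbitrarily small neighborhoods of $\iota(\Delta)$ in $N$ for which $\iota^*$ is a homotopy equivalence. Also, $\iota$ is an infinitesimal quasi-isomorphism.
\end{lm}
\begin{proof}
On the invariant submanifold $\Delta\times\Lambda$ the equations reduce to $\ell=\hat Q\ell=0$, which define $\iota(\Delta)$. Their Jacobian with respect to $(a,\delta a)$ is block triangular, and invertible by \eqref{dl}. The implicit function theorem gives the first two statements.

The projection $N\to\Delta$ is a $Q$-map. Using the above splitting of $T_aA$ and parallel transport in $M$, move $v$ from $a$ to $G(l)$. Call the result $c$, and put $\lambda_i=\hat Qc_i$. Since $c$ is an invertible matrix times $v$, the functions $(l,c,\lambda)$ are again coordinates. Under a change of chart, $(c,\lambda)$ transform linearly, with coefficients depending only on $l$. Thus $N$ is identified near $\iota(\Delta)$ with a neighborhood of the zero section of a vector bundle over $DM$, and
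\[
\hat Q|_N=\hat Q_D+\lambda_i\,\partial/\partial c_i .
\]
This proves the last statement. The field $I=c_i\,\partial/\partial\lambda_i$ is globally defined, and $[\hat Q,I]$ is the Euler field of the bundle. Choose the neighborhood invariant under the dilations $m_t$, $0\le t\le1$. Then $f\mapsto\int_0^1m_t^*(If)\,dt/t$ is a homotopy between the identity and $m_0^*$.
\end{proof}

We have $d'\phi=da^j(\partial\ell^i/\partial a^j)v_i+(-1)^{\itt}\ell^i\,dv_i$. The coefficients of $dv_i$ in $\sigma$ are $\pm\bar\ell^{\,i}$, and they vanish on $N$. Hence on $N$
\[
\sigma=-da^jv'_j,\qquad v'_j=-\Bigl(\int_0^1F_t^*\frac{\partial\ell^i}{\partial a^j}\,dt\Bigr)v_i ,
\]
and $v'$ transforms as a covector on $A$. So $g=(a,v')\colon N\to W$ is well defined, with $g^*\theta_W=-\sigma$. By \eqref{dl}, $v'=v$ to first order along $\iota(\Delta)$. Let $\mu\colon N\to Y$ be the $Y$-component of $F_1$.

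\begin{lm}\label{graph}
The $Q$-map $\gamma=(\mu,g^\sharp)\colon N\to Y\times\Pi TW=T^*(B\times W)$ is the identity on $\iota(\Delta)$. It maps a neighborhood of $\iota(\Delta)$ diffeomorphically onto the graph of a closed $1$-form over an open subset of $B\times W$.
\end{lm}
\begin{proof}
The first statement holds because $F_1\iota=\iota$ and $g\iota=G|_\Delta$. Since $\omega|_\Delta=0$, Lemma~\ref{flow} and \eqref{sharp} give
\[
\mu^*\omega+g^{\sharp*}\omega_{T^*W}=L_{\hat Q}\,d\sigma-L_{\hat Q}\,d\sigma=0 .
\]
So $\gamma$ is isotropic. It remains to show that its projection $\bar\gamma\colon N\to B\times W$ is an open embedding near $\iota(\Delta)$. The two manifolds have equal even and odd dimensions. On $\iota(\Delta)$, $\bar\gamma$ is the closed embedding $(x,y)\mapsto\bigl((x,x),(x,y,y),0\bigr)$. It therefore suffices to check that $d\bar\gamma$ is injective at the points of $\iota(\Delta)$.

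Use normal coordinates. Take a vector in the kernel, with components $\dot l,\dot v,b$ along $l,v,\delta v$. Since $v'=v$ to first order, $\dot v=0$. The variation of $X_K$ is then $\xi=b_iX_{\ell^i}$, and the variation of the $Y$-component of $F_t$ is $\dot l+t\xi$. By \eqref{dl}, the $X_{\ell^i}$ are the Hamiltonian vectors of $x_1,y_1,y_2$. In the coordinates $(x_1,y_1;x_2,y_2)$ we can therefore write
\[
\dot l=(\alpha,\beta;\alpha,\beta),\qquad \xi=(\alpha_1,\beta_1;\alpha_2,0),
\]
and $\xi=0$ only if $b=0$. The vanishing of the $B$-component of the image gives
\[
\alpha+\alpha_1=\alpha+\alpha_2=0 .
\]
The equation $\bar\ell=0$ gives $\dot a=d_Y\ell(\dot l+\frac12\xi)$. So the vanishing of $\dot a$ gives
\[
\alpha+\tfrac12\alpha_1=0,\qquad \beta+\tfrac12\beta_1=0,\qquad\beta=0 .
\]
Together these imply $\dot l=\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strict}]
Shrink $N$ so that Lemmas~\ref{contract} and~\ref{graph} apply, and identify it with its image in $B\times W$. This already gives (2). Let $\eta$ be the closed form with graph $\gamma(N)$, and put
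\[
H_N(n,\zeta)=(H_Y+S_W)\bigl(n,\zeta+\eta(n)\bigr),\qquad (n,\zeta)\in T^*N .
\]
Translation by $\eta$ is symplectic and preserves weights. So $H_N$ has weight $2q-s$ and $\{H_N,H_N\}=0$. Since $\gamma$ is a $Q$-map, $X_{H_N}$ is tangent to the zero section and restricts to $\hat Q_N:=\hat Q|_N$. Hence $H_N|_N$ is locally constant, and it is zero because it is odd.

A translation preserves the degree and the top term of a polynomial. Thus $H_N$ has order $\le m$. For $m=2$, its quadratic term is the Schouten tensor of $M\times\overline M\times W$. This proves (1).

The same translation identifies $DN$ with an open subset of $Y\times\Pi TW$, so that the zero section becomes $\gamma(N)$. We use this identification from now on. The $Q$-map $j$ is symplectic, since $\Lambda$ is Lagrangian, and $j(\Delta)\subset\gamma(N)$ by Lemma~\ref{graph}. It is a section of the projection to $Y$, and the tangent complexes of $\Pi TW$ are acyclic. Hence $j$ is an infinitesimal quasi-isomorphism. With Lemma~\ref{contract}, this proves (3).

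For (4) we use the following theorem of Voronov \cite{v:pull}. Let a canonical relation $R\subset T^*M_1\times\overline{T^*M_2}$ have a generating function $\varphi^i(z)\zeta_i+O(\zeta^2)$, where $z$ are coordinates on $M_1$ and $\zeta$ are momenta on $M_2$. If the Hamiltonians of two $S_\infty$-structures agree on $R$, then $R$ induces an $L_\infty$-morphism $\fun(M_2)\to\fun(M_1)$ with linear term $\varphi^*$. Take
\[
R=\bigl\{\bigl(\Phi^{-1}(z),(z,w)\bigr): z\in Y,\ w\in\Lambda\bigr\}\subset T^*DM\times\overline{T^*N}.
\]
It is Lagrangian, and $\HH=H_N$ on it because $S_W|_\Lambda=0$. The equations of $Y\times\Lambda$ pull back under $\gamma$ to $v'=\hat Qv'=0$, and $(l,v',\hat Qv')$ are coordinates near $\iota(\Delta)$. Hence $R\cong Y\times\Lambda$ meets $\{\zeta=0\}$ transversally, along the graph of $\iota$ in the product of the zero sections. So the coordinates of $DM$ and the momenta $\zeta$ are coordinates on $R$ near this graph. The generating function vanishing at $\zeta=0$ has the required form, with $\varphi=\iota$. Together with (2), this proves (4).
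\end{proof}

\begin{rem}\label{poly}
Let $M=\Pi E$ for an ordinary Lie bialgebroid. A connection of weight zero is obtained from a partition of unity on the base. The coordinates of $A$ have weights $0,1,2$, so those of $N$ have weights $-1,0,1,2$. The coordinates of weight $-1$ are odd. Therefore a homogeneous smooth function, near the locus where the coordinates of nonzero weight vanish, is polynomial in these coordinates. All our data extend polynomially from a neighborhood of that locus, and $N$ can be taken to be a graded manifold in the original sense of \cite{v}.
\end{rem}

\section{Obstructions to a smaller strict double}\label{secobs}

The first obstruction is topological. It does not use Definition~\ref{model}, weights, or compatibility with $\hat Q_D$.

\begin{thm}\label{sphere}
Let $M=\Pi T^*S^2$, with the canonical Schouten bracket and $\hat Q=0$. There is no Schouten bracket on $DM$ for which the restriction $\fun(DM)\to\fun(M)$ preserves brackets. In particular, $S_D$ violates the Jacobi identity for every connection.
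\end{thm}
\begin{proof}
Suppose there is such a bracket. Let $x^a,x^*_a$ be coordinates on $M$, and $p_a,\pi^a$ their momenta. Write $\fun(DM)=\OO_0\oplus\OO_1$ according to parity. The ideal $I=I_0\oplus I_1$ of $M$ is an ideal for the bracket. Put $J=\OO_1^2+I_0$. Then $\OO_0/J=\fun(S^2)$, and $\OO_1/J\OO_1$ is the module of sections of a vector bundle with local frame $x^*_a,\pi^a$. The Leibniz rule gives
\[
\{\OO_1,J\}\subset J,\qquad\{\OO_1,J\OO_1\}\subset J\OO_1,\qquad\{J\OO_1,\OO_0\}\subset J .
\]
So this bundle is a Lie algebroid. Its anchor sends $x^*_a$ to $\partial_a$ and $\pi^a$ to $0$. It is surjective, with kernel $\mathcal K\cong T^*S^2$.

A splitting of the anchor defines a connection on $\mathcal K$ that preserves the fiberwise Lie bracket and has curvature in the inner derivations. In particular, all fibers are isomorphic two-dimensional Lie algebras. If they are abelian, then $\mathcal K$ is flat, hence trivial. Otherwise $[\mathcal K,\mathcal K]$ is a line subbundle, which is trivial since $S^2$ is simply connected. In both cases $T^*S^2$ has a nowhere vanishing section, a contradiction. The last statement follows from Theorem~\ref{homotopy}\,(1),(2).
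\end{proof}

The second obstruction is local and applies to all models. Let $E$ be the trivial line bundle over $\mathbb R$ or $S^1$, with anchor $f(x)\partial_x$, and give $E^*$ the zero structure. The coordinates $x,\xi$ of $M=\Pi E$ have weights $0,1$, their momenta $p,\pi$ have weights $2,1$, and
\[
H=f(x)\,\xi p .
\]

\begin{thm}\label{bezout}
Let $N$ be a model for the double of this $M$, of dimension $n$ and of order $\le m$, where $m\ge1$. Suppose that either
\begin{enumerate}
\item[(a)] $N$ has no coordinates of negative weight, or
\item[(b)] the composition $M\to DM\to N$ is a strict morphism.
\end{enumerate}
If $f$ has a zero of finite order $k$, then $k\le2nm^n$.
\end{thm}
\begin{proof}
Let the zero be $x=0$. We pass to formal neighborhoods of the corresponding point of $\Delta\subset Y$ and of its images. Let $Z$ be the formal neighborhood in $T^*N$, and $V\subset Z$ the cotangent fiber. For a formal graded $Q$-manifold $X$, let $X^\circ$ be the formal subscheme defined by the odd coordinates, the coordinates of nonzero weight, and the components of the homological field. It does not depend on the choice of homogeneous coordinates.

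We use the minimal model theorem \cite[\S4.5]{kon}: a formal $Q$-manifold whose field vanishes at the origin is the product of a minimal one, whose field has no linear part, and a contractible one, with field $\lambda_i\,\partial/\partial c_i$. The construction starts from a splitting of the tangent complex, and it respects weights and parity if the splitting does.

\textit{Step 1: an invariant ideal.} The formal manifold $Y$ is minimal and $j$ is a quasi-isomorphism. Hence the composition of $j$ with the projection to the minimal factor of $Z$ is an isomorphism, and $Z$ is the product of $Y$ with a contractible factor. It follows that $Z^\circ$ is smooth, with coordinates $x_1,x_2$ and those $c_i$ that are even of weight zero. Its tangent space consists of the even cycles of weight zero in $TZ$. The map $(dx_1,dx_2)$ is the projection of this space onto the corresponding cohomology $\mathsf H\cong\mathbb R^2$.

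Restrict the Jacobian matrix of the homological field of $Z$ to $Z^\circ$. Since the field vanishes there, a change of coordinates multiplies this matrix on both sides by invertible matrices. In product coordinates it has two blocks. One is constant, of some rank $\varrho$. The nonzero entries of the other are $\pm f(x_1)$ and $\pm f(x_2)$. Thus, in any coordinates, the minors of size $\varrho+1$ generate the ideal
\begin{equation}\label{minors}
(x_1^k,x_2^k).
\end{equation}

\textit{Step 2: the intersection $C=Z^\circ\cap V$ is smooth, and $(dx_1,dx_2)\ne0$ on $TC$.}

In case (a), the components of the field of $N$ have positive weight. So $N^\circ$ is just the smooth locus of the even coordinates of weight zero. The zero section is invariant, hence $N^\circ\subset Z^\circ$. The bundle projection $Z^\circ\to N^\circ$ thus has a section and is a submersion. Its fiber $C$ is smooth, and $TZ^\circ=TN^\circ\oplus TC$. The map $TN^\circ\to\mathsf H$ factors through the even weight zero cohomology of $TN$. This is one-dimensional, because $\iota$ is a quasi-isomorphism. Hence $TC\to\mathsf H$ is nonzero.

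In case (b), $H$ vanishes on the cotangent fiber of $M$ at our point, so $H_N|_V=0$. Thus the Lagrangian submanifold $V$ is invariant, $C=V^\circ$, and $TZ=TN\oplus TV$ as complexes. The cohomology of $TV$ is therefore $TY/T\Delta$. So the minimal factor of $V$ has coordinates of weights $0,1,1,2$, the first of them even. None of these weights is negative, hence $V^\circ$ is smooth, as in Step 1. Its tangent space maps onto the even weight zero cohomology of $TV$, which is a line in $\mathsf H$.

\textit{Step 3: counting.} Return to cotangent coordinates on $Z$. The germ $C$ lies in the space $\mathbb R^{n_0}$ of even momenta of weight zero, where $n_0\le n$. Its equations are first derivatives of $H_N$, hence polynomials of degree $\le m$. The entries of the Jacobian are second derivatives of $H_N$. So its minors restrict to polynomials of degree $\le2nm$ on $\mathbb R^{n_0}$.

Choose equations of $C$ with independent differentials, and add linear equations to cut out a smooth formal curve on which $(dx_1,dx_2)\ne0$. This takes $n_0-1$ polynomials of degree $\le m$. By \eqref{minors}, some minor vanishes on the curve to order exactly $k$. Adding it, we obtain $n_0$ polynomial equations whose completed local algebra at the origin is $\mathbb R[[t]]/(t^k)$. By B\'ezout's theorem \cite[\S12.3]{ful}, the multiplicity of an isolated solution of $n_0$ polynomial equations in $\mathbb C^{n_0}$ is at most the product of their degrees. Hence $k\le m^{n_0-1}\cdot2nm\le2nm^n$.
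\end{proof}

\begin{cor}\label{nogo}
There are a real-analytic Lie bialgebroid over $\mathbb R$ and a smooth one over $S^1$, both of rank one, whose doubles have no model of finite order satisfying {\rm(a)} or {\rm(b)}. For them, the structure of Theorem~\ref{homotopy} has infinitely many nonzero brackets for every connection, and this persists after any weight-preserving transformation $\exp\ad(\rho_2+\rho_3+\cdots)$.
\end{cor}
\begin{proof}
Take $f$ with zeros of unbounded finite orders. On $\mathbb R$ a Weierstrass product gives an analytic example. On $S^1$ take a sum of rapidly decreasing smooth functions supported in disjoint arcs. The proof of Theorem~\ref{bezout} uses only Taylor series, so it covers formal transformations as well.
\end{proof}

Thus, for Lie bialgebroids in general, the homotopy structure on $DM$ cannot be made of finite order, and the lower bound $-1$ on the weights of the strict double is the best possible.

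\end{document}
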